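# Snapback repellors and the merging of chaotic saddles: Two scaling laws for the transient lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a new exit from an expanding, nonattracting chaotic set opens when a repellor becomes a snapback repellor. For an open set of smooth maps in any dimension $d\ge2$ we prove that the exit probability is a power of the distance from the bifurcation, times a log-periodic function. In the plane the exponent is the one conjectured by Kraut and Feudel. For orbits conditioned to survive we prove a different law. Its exponent is strictly smaller, contains the escape rate, and is not determined by the eigenvalues of the repellor.

PACS number 05.45.-a

Sudden changes of chaotic sets, and the long transients that accompany them [1], occur in systems as different as shear flows [2], nontwist maps [3] and micromechanical resonators [4]. Near such a crisis the lifetime typically follows a power law. Grebogi, Ott and Yorke obtained its exponent for invertible planar maps by estimating the measure of the region that crosses the basin boundary [5], and oscillations about the power law are also known [6]. In a study of attractor-hopping, Kraut and Feudel [7] found that two chaotic saddles of a noninvertible map merge when a fixed point becomes a snapback repellor [8]. From numerical data they conjectured that, at any crisis of this kind, the lifetime on one saddle diverges with the exponent

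$$\epsilon=\frac12+\frac{\ln\beta_1}{\ln\beta_2},\tag{1}$$

where $\beta_1>\beta_2>1$ are the eigenvalues of the repellor. The geometry of snapback bifurcations has been studied in detail [9], and cusp-shaped escape regions at repellors are familiar from riddling [10]. Rigorous escape rates are available for expanding maps [11] and for small holes, including holes in interval maps with critical points [12]. We know of no derivation of (1).

In this Letter we prove (1) for chaotic sets that expand in all directions, extend it to every dimension, and show where it fails. Since the set does not attract, its lifetime depends on how orbits are kept on it. If escaped orbits are reinjected, as in attractor-hopping, the exponent is (1). If one follows only the surviving orbits, it is $\epsilon-\kappa/\ln\beta_2$, where $\kappa$ is the escape rate.

The reason is as follows. At distance $\delta$ from the bifurcation, an orbit must spend $k\approx\ln(1/\delta)/\ln\beta_2$ steps near the repellor to reach the new exit. Such orbits come from a region of area $(\beta_1\beta_2)^{-k}$ next to a fold, where the density is enhanced by $\delta^{-1/2}$. This gives (1). They also arrive $k$ steps late, when the rest of the ensemble has decayed by $e^{-\kappa k}$. This gives the correction. The main work is to control the density near the fold uniformly in $\delta$, for which we adapt Misiurewicz's treatment of a nonrecurrent critical orbit [13].

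A simple prototype is

$$F(\xi,\zeta)=\bigl(1-\alpha\xi^2,\ b(\xi)\,\zeta\bigr),\tag{2}$$

with $b>1$ smooth and $b(-1)=\beta_1>4$, observed in the rectangle $K=[-1.1,1.1]\times[-1,1]$. Orbits leave through the top and the bottom. At $\alpha=2$ the critical point $(0,0)$ lands on the repellor $(-1,0)$, and a new exit opens to the left.

In general, let $F_0$ be a smooth map of $\mathbb R^d$, $d\ge2$, and let $K$ be compact with $F_0(\partial K)\cap K=\emptyset$. Let $\Lambda\subset\operatorname{int}K$ be the set of points that never leave $K$. We make four assumptions.

(i) $\Lambda$ contains a fixed point $p$ with a simple real eigenvalue $\beta>1$ and unit eigenvector $\mathbf e$. All other eigenvalues have larger modulus. We write $\Delta$ for the modulus of the Jacobian determinant at $p$.

(ii) $\Lambda$ contains exactly one critical point $c$, which is a fold. Its iterates $c_j=F_0^j(c)$ first reach $p$ at $j=m$. The only points of $K$ mapped into $\{c_1,\dots,c_m\}$ are $c,c_1,\dots,c_m$. The image of $DF_0^m(c)$ does not contain $\mathbf e$.

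(iii) The local strong unstable manifold of $p$ meets $\Lambda$ only in $p$.

(iv) $F_0$ is topologically mixing on $\Lambda$. For each closed $Y\subset\Lambda\setminus\{c_1,\dots,c_m\}$,

$$\sup\{\|DF_0^n(w)^{-1}\|:\ w\in\Lambda,\ F_0^n(w)\in Y\}\to0\qquad(n\to\infty).$$

We consider all smooth maps $F$ that are $C^4$-close to $F_0$. From now on $p,\mathbf e,\beta,\Delta$ refer to $F$, and a subscript $0$ on such quantities refers to $F_0$. The points $c,c_j$ and the set $\Lambda$ always belong to $F_0$. We write $C$ for positive constants independent of $F$ and of time, and $\asymp$ for equality up to such factors.

By the normal form of a fold [14], there are $C^2$ coordinates $(t,v)$ near $c$ and $(\varphi,v)$ near $p$, depending continuously on $F$, in which $F^m(t,v)=(t^2,v)$. Thus $F^m$ has two inverse branches $\sigma_\pm$ on the side $\varphi>0$, with

$$|\det D\sigma_\pm(z)|=h(\sigma_\pm z)\,\varphi(z)^{-1/2},$$

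where $h$ is positive and $C^1$. By (ii) we can normalize so that $d\varphi(p)\,\mathbf e=-1$. The distance from the bifurcation is $\delta=\varphi(p)$.

Let $g$ be the local inverse of $F$ fixing $p$. By (ii) we can fix small open neighborhoods $O_0,O_1,\dots,O_m$ of $c,c_1,\dots,c_m$, with disjoint closures, such that for all $F$ near $F_0$ the preimages in $K$ of a point of $O_j$, $j\ge1$, lie in $O_{j-1}$. The only exception is the preimage $g(z)\in O_m$ of $z\in O_m$. We take $O_m$ to be a ball in a norm in which $g$ contracts, and call $O=O_1\cup\dots\cup O_m$ the channel.

The new exit is described by a gate $B\subset O_m$, for instance the points of a fundamental domain of $g$ that go on to the second saddle. We require $B$ to lie in a fixed compact set $B^*\subset O_m$ that misses the strong unstable manifold of $F_0$ and satisfies $\varphi_0\circ g_0^k<0$ on $B^*$ for all $k\ge0$. This says that the gate is closed at the bifurcation. The Borel set $B$ may depend on $F$, provided that $B\cap g^k(B)=\emptyset$ for $k\ge1$ and that $B$ converges in measure to a set $B_0$ of positive volume as $F\to F_0$.

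Orbits start from a continuous probability density $f$ on $K$ that vanishes near $\overline O$ and is positive somewhere on $\Lambda$. They are stopped on leaving $K$. Let $S_n$ be the probability of surviving to time $n$, let $q_n$ be the probability of being in the gate at time $n$, and let $P$ be the probability of ever passing through it. Put

$$\epsilon=\frac{\ln\Delta}{\ln\beta}-\frac12,\tag{3}$$

which equals (1) for $d=2$.

**Theorem.** *Assume (i)–(iv). The following holds in a $C^4$ neighborhood of $F_0$. For $\delta\le0$ we have $P=0$. For $\delta\ge0$ we have $S_n\asymp e^{-\kappa n}$, where $0<\kappa<\epsilon\ln\beta$ and $\kappa\to\kappa_0$ as $F\to F_0$. For $\delta>0$,*

$$P=\delta^{\epsilon}\Bigl[\Phi\Bigl(\frac{\ln\delta}{\ln\beta}\Bigr)+o(1)\Bigr]\qquad(F\to F_0),\tag{4}$$

*with $\Phi$ continuous, positive and of period one, and*

$$\frac{q_n}{S_n}\asymp\delta^{\,\epsilon-\kappa/\ln\beta}\qquad\text{for all } n\ge\frac{\ln(1/\delta)}{\ln\beta}+C.\tag{5}$$

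Two lifetimes follow. First restart the orbit independently from $f$ whenever it escapes without using the gate. Each burst has mean length $\sum_nS_n\asymp1$, and Wald's identity gives the mean total time $\tau_r=P^{-1}\sum_nS_n$. Alternatively, take the inverse rate $\tau_c=S_n/q_n$ at which long-lived orbits use the gate. Then

$$\tau_r\asymp\delta^{-\epsilon},\qquad \tau_c\asymp\delta^{-(\epsilon-\kappa/\ln\beta)}.\tag{6}$$

We begin the proof with the passage near the repellor, using Koenigs' classical argument. Place $p$ at the origin and write $g(z)=Qz+R(z)$, with $R$ of second order. The powers of $\beta Q$ converge to a projection onto $\mathbf e$. If $O_m$ is small, then $\|Dg\|\le\rho$ near $\overline{O}_m$ with $\beta\rho^2<1$. In the identity

$$\beta^kg^k(z)=(\beta Q)^kz+\sum_{i<k}(\beta Q)^{k-1-i}\beta^{i+1}R(g^iz)$$

the $i$th term and its derivative are bounded by $C(\beta\rho^2)^i$. Hence $\beta^kg^k$ converges in $C^1$ to $x(z)\,\mathbf e$ for some function $x$, and

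$$\varphi(g^kz)=\delta-\beta^{-k}x_k(z),\qquad x_k\to x\ \text{ in } C^1.\tag{7}$$

We have $x\circ g=x/\beta$, and $\{x=0\}$ is the local strong unstable manifold. Since $\partial_{\mathbf e}x(p)=1$, we may assume $\partial_{\mathbf e}x_k\ge1/2$ for $k\ge k_0$.

Similarly, $\ln J_k$ with $J_k=\Delta^k|\det Dg^k|$ is a sum of geometrically decaying terms. It is uniformly Lipschitz, and $J_k\to J>0$. All these limits are uniform in $F$ and in $z$ near $\overline O_m$, so $x$ and $J$ depend continuously on $F$. With $\theta=\beta^{1/2}/\Delta=\beta^{-\epsilon}$ we obtain

$$|\det D(\sigma_\pm g^k)(z)|=\theta^k\,h(\sigma_\pm g^kz)\,J_k(z)\,\bigl(\beta^k\delta-x_k(z)\bigr)^{-1/2}.\tag{8}$$

Let $s_+^{-1/2}$ mean zero for $s\le0$. Integration along lines parallel to $\mathbf e$ gives

$$\int_{O_m}(t-x_k)_+^{-3/4}\,dz\le C\qquad(t\in\mathbb R,\ k\ge k_0).\tag{9}$$

Call a finite orbit in $K$ that ends at $z$ a *history* of $z$, and call the inverse modulus of its Jacobian determinant its *weight*. Let $D$ be the compact set of points of $\Lambda\cap\overline O_m$ whose $F_0$-image is not in $O_m$. It is nonempty by mixing.

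We claim that $x_0<0$ on $D$. The value zero is excluded by (iii). If $x_0(y)>0$, then by (7), for large $k$, a neighborhood of $g_0^ky\in\Lambda$ and all its $g_0$-iterates lie in $\{\varphi_0<0\}$. All histories of that neighborhood then stay in $O_m$, contradicting mixing. It follows that $x_0<0$ at every point of $\Lambda\cap O_m$ other than $p_0$. On the other hand, (7) gives $x_0>0$ on $B^*$, so $B^*\cap\Lambda=\emptyset$.

Now let $\delta\ge0$. On a fixed neighborhood of $D$ we have $\beta^k\delta-x_k\ge C^{-1}$ for $k\ge k_0$, after enlarging $k_0$. There the *long branches* $\sigma_\pm g^k$ are smooth, and (7) and (8) give

$$\|D(\sigma_\pm g^k)\|\le C\beta^{-k/2},\qquad|\det D(\sigma_\pm g^k)|\le C\theta^k.\tag{10}$$

For $\delta=0$ the determinant is $\asymp\theta^k$. Its logarithm is uniformly Lipschitz, and the images of the long branches shrink to $c$ as $k\to\infty$ and $F\to F_0$.

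As a next step we control all histories. Put $Y=\Lambda\setminus O$, which contains $c$. We show that for small $r$, for $F$ near $F_0$ with $\delta\ge0$, and for every $y\in Y$, the following holds. The $F$-histories of length $n$ of points $z$ with $|z-y|<r$ are given by smooth inverse branches $\gamma$ of $F^n$, one for each $F_0$-history of $y$. If this reference history starts at $w$, then

$$\operatorname{Lip}\bigl(\ln|\det D\gamma|\bigr)\le C,\qquad|\gamma(z)-w|\le\omega_n|z-y|+\eta.\tag{11}$$

Here $\omega_n\to0$ as $n\to\infty$, $\eta\to0$ as $F\to F_0$, and $C$ and $\omega_n$ do not depend on $r$.

To see this, choose $M$ so that the supremum in (iv) is at most $1/4$ for $n\ge M$. Read a reference history backwards and cut it into blocks, each ending at the first visit to $Y$ after at least $M$ steps. A complete block of large length consists of at most $M$ steps leading into $D$, followed by a long branch. By (10) there is $M'$ such that all complete blocks longer than $M'$ continue to $F$ with derivative at most $1/2$ and uniformly Lipschitz logarithmic weight.

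Histories of points of $Y$ of length at most $M'$ form a compact family, along which $DF_0$ is invertible. The inverse function theorem continues them to balls of a common radius $r$, and the complete blocks among them again have the same two bounds.

Replacing $F_0$ by $F$ displaces the result of a block by $o(1)$, uniformly over blocks. For bounded lengths this is continuity, and for large lengths both results are close to $c$. Each complete block therefore maps the $r$-ball about its reference point into the next $r$-ball. The last block may be incomplete. It then has bounded length, or consists of some $g^k$ and boundedly many regular steps.

Composing the blocks and summing geometric series gives (11). We have $\omega_n\to0$ because a long history contains either many blocks or a long one. No history is missed: by compactness, the preimages in $K$ of points near a point of $\Lambda\setminus\{c_1\}$ are the continuations of its preimages, and deep in the channel the only inverse steps are those leading along $\sigma_\pm g^k$. The construction also respects concatenation of histories.

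We now estimate the density. Let $W\subset K$ be the open $r$-neighborhood of $Y$. Let $L^nu(z)$ be the sum over histories of length $n$ of the weight times the value of $u$ at the starting point. On $W$ the surviving orbits have density $u_n=L^nf$. Our aim is

$$u_n\asymp e^{-\kappa n}\quad\text{on } W\ \text{ for all large } n,\tag{12}$$

uniformly for $\delta\ge0$. Define

$$a_n=\sup_{y\in Y}\sum_\gamma|\det D\gamma(y)|,$$

summing over branches of length $n$ whose reference history starts in $Y$. Then $a_0=1$, and each $a_n$ is continuous at $F_0$. We fix $r$ so small that, by (11), reference histories starting in $O$ contribute nothing to $u_n$. Then $u_n\le Ca_n$ on $W$.

For a lower bound fix $r'<r$ such that $\omega_nr'+\eta<r$ for all $n$, and such that $f$ is bounded below on some $r'$-ball centered on $\Lambda$. By mixing and compactness there is $n_0$ such that, for $\ell\ge n_0$, some $F_0$-orbit of length $\ell$ leads from within $r'/3$ of any point of $\Lambda$ to within $r$ of any point of $Y$. Enlarge $n_0$ so that $2\omega_\ell r+\eta<2r'/3$. By (11) we get a *covering property*: every point of $W$ has an $F$-history of length $\ell$ starting in any prescribed $r'$-ball centered on $\Lambda$. Its weight is at least $C^{-\ell}$.

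In particular $u_{n_0}\ge C^{-1}$ on $W$. Moreover, if $u\ge0$ everywhere and $u\ge1$ on $W$, then $L^nu\ge C^{-1}a_n$ on the $r'$-ball about a point nearly attaining $a_n$. Covering then gives $L^{n+\ell}u\ge C_\ell^{-1}a_n$ on $W$. Applying this once, and then twice, we find

$$u_{n+n_0+\ell}\ge C_\ell^{-1}a_n\ \text{ on } W,\qquad a_{n+k+3n_0}\ge C^{-1}a_na_k.\tag{13}$$

The first inequality shows that $a_n$ is bounded, since $\int_Wu_n\le1$. By the second and Fekete's lemma, $\kappa=-\lim n^{-1}\ln a_n\ge0$ exists, and

$$a_n\le Ce^{-\kappa n}.\tag{14}$$

The matching lower bound requires a gap between $\theta$ and $e^{-\kappa}$. Take $F=F_0$ and $y\in F_0(D)\subset Y$. Go backwards from $y$ into $D$ and along a long branch of index $k$. Return close to $y$ in $n_0$ steps by covering, and follow a second long branch of index $k'$. This history starts in $Y$ and has weight at least $C^{-1}\theta_0^{k+k'}$. For fixed $k+k'$, different values of $k$ give different histories. Hence $a_n\ge C^{-1}n\theta_0^n$ for large $n$, and (14) forces $e^{-\kappa_0}>\theta_0$.

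By (14), $e^{-\kappa}\ge(a_n/C)^{1/n}$. Letting first $F\to F_0$ and then $n\to\infty$ gives $\liminf e^{-\kappa}\ge e^{-\kappa_0}$. We can therefore fix $\lambda$ such that $\theta/\lambda$ and $\lambda e^{\kappa}$ both stay below a constant smaller than one. In particular $\kappa<\epsilon\ln\beta$.

Now split a reference history of length $n+k$ at time $n$. At that time it is either in $Y$ or in an excursion through the channel. Each point of $Y$ ends boundedly many excursions of length $\ell$, and by (10) each has weight at most $C\theta^\ell$. With (11) this gives

$$a_{n+k}\le C\sum_{i\le n,\ j\le k}a_{n-i}\,\theta^{i+j}a_{k-j}.$$

Put $A_n=\sum_{i\le n}\lambda^ia_{n-i}$. We have $A_{n+k}\le\sum_{i\le k}\lambda^ia_{n+k-i}+\lambda^kA_n$. Inserting the previous inequality, and using $\sum_{i+j=l}\lambda^i\theta^j\le C\lambda^l$ and $\lambda^k\le A_k$, we obtain $A_{n+k}\le CA_nA_k$. Since $A_n\ge a_n$, submultiplicativity implies $A_n\ge C^{-1}e^{-\kappa n}$.

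By (14), the terms of $A_n$ with $i>i_0$ add up to at most $C(\lambda e^\kappa)^{i_0}e^{-\kappa n}$. For a suitable fixed $i_0$ there is thus some $i\le i_0$ with $a_{n-i}\ge C^{-1}e^{-\kappa n}$. The first inequality of (13), with $\ell=n_0+i$, now proves the lower bound in (12) for all times from $2n_0$ on. The upper bound holds at all times by (14).

Since the constants in (12) are uniform and each $u_n(c)$ is continuous at $F_0$, we have $\kappa\to\kappa_0$. Also $\kappa_0>0$. Indeed, $W$ contains critical points other than $c$, and hence a closed ball disjoint from $\Lambda$. An $F_0$-orbit visits this ball only boundedly often before leaving $K$, so (12) must be summable. Consequently $G=\sum_nu_n$ converges uniformly on $W$, and

$$G(w)\to G_0(c)>0\qquad(w\to c,\ F\to F_0).\tag{15}$$

The bound $S_n\ge C^{-1}e^{-\kappa n}$ follows from (12). For the converse, note that $W\cup O$ is a neighborhood of $\Lambda$. There is thus a fixed $\ell$ such that every point surviving $\ell$ further steps lies in $W\cup O$. An orbit alive at time $n$ is therefore, at time $n-\ell$, either in $W$ or in the channel. In the second case it entered the channel from $O_0\cap W$. By (8) and (9), the points of $O_0$ that spend the next $m+k$ steps in the channel have volume at most $C\theta^k$. Hence

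$$S_n\le Ce^{-\kappa n}\sum_{k\ge0}(\theta e^\kappa)^k\le Ce^{-\kappa n}.$$

We can now compute the flux through the gate. Since $f$ vanishes in the channel, every orbit in $B$ has arrived along some branch $\sigma_\pm g^k$. Put $t_k=\beta^k\delta$. For $k<k_0$ we have $\varphi\circ g^k<0$ on $B^*$ by continuity. For $k\ge k_0$ we may assume $x_k\ge C^{-1}$ on $B^*$. By (7), only branches with $t_k\ge C^{-1}$ contribute, and in particular $P=0$ for $\delta\le0$. For $\delta>0$ we have $\theta^k=\delta^\epsilon t_k^{-\epsilon}$, and (8) gives

$$q_n=\delta^\epsilon\sum_{\substack{\pm,\ k\le n-m\\ t_k\ge C^{-1}}}t_k^{-\epsilon}\int_B(h\,u_{n-m-k})(\sigma_\pm g^kz)\,J_k(z)\,\bigl(t_k-x_k(z)\bigr)_+^{-1/2}dz.\tag{16}$$

As $F\to F_0$, all contributing $k$ tend to infinity and the points $\sigma_\pm g^kz$ tend to $c$ uniformly.

An orbit passes the gate at most once. A second visit during the same stay in $O_m$ is excluded by $B\cap g^k(B)=\emptyset$. A new passage would take at least $\ln(1/\delta)/\ln\beta-C$ steps, whereas points of $B^*$ leave $K$ in bounded time. Thus $P=\sum_nq_n$, and summing over $n$ replaces $u_{n-m-k}$ in (16) by $G$.

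By (9) the integrands are uniformly integrable, so we may pass to the limit using (7) and (15). The limit is uniform for $t_k$ in bounded sets, and the remaining terms form a geometric tail. This proves (4), with

$$\Phi(s)=2h_0(c)G_0(c)\sum_{k\in\mathbb Z}\beta_0^{-\epsilon_0(k+s)}\,I\bigl(\beta_0^{k+s}\bigr),\qquad I(t)=\int_{B_0}J_0\,(t-x_0)_+^{-1/2}dz.$$

The function $I$ is bounded and continuous, zero for small $t$, and positive for large $t$. So $\Phi$ has the stated properties.

For (5), insert the upper bound of (12) into (16) and use $e^{\kappa k}=(t_k/\delta)^{\kappa/\ln\beta}$. This gives

$$q_n\le Ce^{-\kappa n}\,\delta^{\epsilon-\kappa/\ln\beta}\sum_{t_k\ge C^{-1}}t_k^{-(\epsilon-\kappa/\ln\beta)},$$

and the sum is bounded because of the gap. For the lower bound keep only the first $k$ for which $t_k$ exceeds a fixed upper bound of $x_k+1$ on $B^*$. For this $k$ we have $t_k\asymp1$, and (12) applies once $n\ge k+m+2n_0$. Dividing by $S_n\asymp e^{-\kappa n}$ proves (5) and completes the proof of the theorem.

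The bifurcation at $\delta=0$ is the birth of a snapback repellor. For $\delta<0$ no homoclinic orbit of $p$ exists in $K$. For $\delta>0$ the regular preimages $\sigma_\pm(p)$ lie in $W$. By covering they have regular histories coming from a neighborhood of $D$, which continue towards $p$ under $g$. These are homoclinic orbits of the kind required in [8].

Finally, we return to the prototype (2) and show that the eigenvalues do not determine the exponent of $\tau_c$. At $\alpha=2$ we have $\Lambda=[-1,1]\times\{0\}$, $c=(0,0)$, $m=2$ and $\beta=4$, and the strong unstable manifold is the line $\xi=-1$. Conditions (i)–(iii) are immediate. On $\Lambda$ the map is conjugate to the full tent map, hence mixing, and $DF_0^n$ is diagonal with

$$\Bigl|\frac{d\xi_n}{d\xi_0}\Bigr|\ge2^n\sqrt{1-\xi_n^2},\qquad\frac{d\zeta_n}{d\zeta_0}\ge(\min_{[-1,1]} b)^n.$$

This gives (iv). We have $\delta=\frac43(\alpha-2)+O((\alpha-2)^2)$, and a small rectangle just to the left of $p$ serves as a gate. The theorem thus applies to (2) and to all nearby maps, whether or not they are skew products.

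Take $f$ independent of $\zeta$ and supported in $|\xi|\le1/2$. At $\alpha=2$,

$$S_n=\Bigl\langle\prod_{i<n}b(\xi_i)^{-1}\Bigr\rangle,$$

where the average is over $\xi_0$. Hence $\kappa_0$ depends continuously on $\ln b$ in the supremum norm. For constant $b=\beta_1$ we get $\kappa_0=\ln\beta_1$. The exponent of $\tau_c$ is then $1/2$, although $\epsilon>3/2$.

The law of $\xi_0$ is bounded by a fixed multiple of the invariant arcsine measure $\mu$. Jensen's inequality therefore gives $\kappa_0\le C\int\ln b\,d\mu$. This is arbitrarily small if $b\le\beta_1$ everywhere and $b$ is close to one outside a small neighborhood of $\xi=-1$.

In the other direction, the signs of the $\xi_i$ are fair independent coin tosses under $\mu$. If $b\ge\beta_1$ everywhere and $b\ge b_+$ for $\xi\ge0$, then

$$e^{-\kappa_0}\le\frac1{2\beta_1}+\frac1{2b_+}.$$

As $b_+\to\infty$, the escape rate approaches its upper limit $\ln(2\beta_1)=\epsilon\ln4$. Interpolating $\ln b$ between these choices keeps $b(-1)=\beta_1$. Thus, *with both eigenvalues of the repellor fixed, the limiting exponent $\epsilon_0-\kappa_0/\ln\beta_0$ of $\tau_c$ takes every value in $(0,\epsilon_0)$.*

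In conclusion, we have derived the scaling laws at a snapback bifurcation of an expanding chaotic set in any dimension. The exponent conjectured in [7], in its general form (3), governs the probability of the new transition and the lifetime under reinjection. A hopping transition that is counted only above a cutoff probability $P_{\min}$ therefore appears at $\delta\asymp P_{\min}^{1/\epsilon}$. For the lifetime of surviving orbits the conjectured law fails, and no formula in the eigenvalues alone can replace it.

We have not verified (i)–(iv) for the coupled logistic maps of [7], and noise enters our setting only through the reinjection density. Crises of attractors and saddles with contracting directions are not covered. The flux formula (16) is local and applies to them as well, but the necessary bounds on the density near the fold remain to be proved.
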